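\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,array,enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{question}[prop]{Question}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\setlist[enumerate]{leftmargin=26pt,itemsep=0pt,topsep=0pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CENT}{C}
\DeclareMathOperator{\NORM}{N}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}
\title{Nilpotent covers of reflection groups and groups of Lie type}
\author{Claude}
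\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill, Kimeu and Short proved that $S_n$ has a unique minimal cover by maximal nilpotent subgroups, and that this cover has the same size as a largest non-nilpotent subset of $S_n$. We decide both statements for every finite complex reflection group. The second always holds. The first holds if and only if Mitchell's group $G_{34}$ is not an irreducible factor; in particular, it holds for all finite Coxeter groups. We find the size of a minimal cover in every case, and we prove both statements for $A\wr S_n$ with $A$ nilpotent.

We also prove both statements for the finite simple groups of Lie type over $\F_q$, provided that each of $q-1$, $q$ and $q+1$ has a prime divisor exceeding a bound that depends only on the rank.
\end{abstract}

\maketitle

\section{Introduction}

The main aim of this paper is to find the smallest covers of all finite reflection groups by nilpotent subgroups. For symmetric groups this was done by Gill, Kimeu and Short \cite{GKS}. We show that their theorem holds for every irreducible complex reflection group but one, and also for almost all simple groups of Lie type of any given rank.

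Let $G$ be a finite group. A \emph{nilpotent cover} of $G$ is a set of nilpotent subgroups with union $G$. It is \emph{minimal} if it has the least possible size, which we denote by $\Sigma_N(G)$, and it is \emph{normal} if it is closed under conjugation. We write $\Gamma_N(G)$ for the least number of conjugacy classes in a normal nilpotent cover. A subset of $G$ is \emph{non-nilpotent} if no two of its elements generate a nilpotent group, and $\sigma_N(G)$ is the largest size of such a subset. Clearly $\sigma_N(G)\leq\Sigma_N(G)$.

The main theorem of \cite{GKS} states that $S_n$ has a unique minimal cover by maximal nilpotent subgroups. Its corollaries give $\sigma_N(S_n)=\Sigma_N(S_n)$ and formulae for $\Sigma_N(S_n)$ and $\Gamma_N(S_n)$. The same paper shows that uniqueness and equality both fail for large alternating groups. Our first result uses the Shephard--Todd notation, in which the irreducible complex reflection groups are the groups $G(m,e,n)$ and the exceptional groups $G_4,\dots,G_{37}$.

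\begin{thm}\label{t: main}
Let $W$ be a finite complex reflection group. Then $\sigma_N(W)=\Sigma_N(W)$.
\begin{enumerate}
\item If $G_{34}$ is not an irreducible factor of $W$, then $W$ has a unique minimal cover by maximal nilpotent subgroups. In particular, this is so for every finite Coxeter group.
\item If $G_{34}$ is an irreducible factor of $W$, then no minimal cover of $W$ by maximal nilpotent subgroups is normal. The group $G_{34}$ itself has exactly $12^{1680}$ such covers.
\end{enumerate}
\end{thm}

The groups $G(m,e,n)$ are handled through wreath products. A subscript $p$ or $p'$ on an integer, a group element or a nilpotent group denotes its $p$-part or $p'$-part, and $k(A)$ is the number of conjugacy classes of $A$. For a finite nilpotent group $A$ and a positive integer $t$ we define
\[
\kappa(A)=\min_p\,(p-1)\,k(A_{p'}),\qquad
w(t)=\prod_p |A_p|^{p^a}(p-1)^a\,p^{(p^a-1)/(p-1)},
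\]
where $p$ runs over all primes and $p^a=t_p$. Let $\mathcal{P}_\kappa(n)$ be the set of partitions $1^{m_1}2^{m_2}\dotsb$ of $n$ in which every multiplicity $m_t$ is at most $\kappa$.

\begin{thm}\label{t: wreath}
Let $G=A\wr S_n$, where $A$ is a finite nilpotent group, or let $G=G(m,e,n)$ and $A=C_m$. Put $\kappa=\kappa(A)$. Then $G$ has a unique minimal cover by maximal nilpotent subgroups, $\Gamma_N(G)=|\mathcal{P}_\kappa(n)|$, and
\[
\sigma_N(G)=\Sigma_N(G)=\sum_{1^{m_1}2^{m_2}\dotsb\,\in\,\mathcal{P}_\kappa(n)}\frac{|A|^n\,n!}{\prod_t m_t!\,w(t)^{m_t}}.
\]
\end{thm}

The case $A=1$, in which $\kappa=1$, is the main theorem of \cite{GKS} with its two corollaries. Table~\ref{table1} gives $\Sigma_N(W)$ for the exceptional groups; here and below $\Or$ denotes a full orthogonal group. For reducible $W$, the number $\Sigma_N(W)$ is the product of the numbers for the irreducible factors.

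\begin{table}[ht]
\begin{tabular}{llr@{\qquad\qquad}llr}
$W$ & $W/Z(W)$ & $\Sigma_N(W)$ & $W$ & $W/Z(W)$ & $\Sigma_N(W)$\\
\hline\\[-8pt]
$G_4,\dots,G_7$ & $A_4$ & 5 & $G_{30}=W(H_4)$ & $A_5\wr C_2$ & 1351\\
$G_8,\dots,G_{15}$ & $S_4$ & 7 & $G_{31}$ & $2^4.S_6$ & 1821\\
$G_{16},\dots,G_{23}$ & $A_5$ & 21 & $G_{32},G_{33}$ & $\Omega_5(3)$ & 3751\\
$G_{24}$ & $\mathrm{PSL}_2(7)$ & 57 & $G_{34}$ & $\mathrm{P}\Omega_6^-(3).2$ & 630211\\
$G_{25},G_{26}$ & $\mathrm{ASL}_2(3)$ & 49 & $G_{35}=W(E_6)$ & $\Or_6^-(2)$ & 5461\\
$G_{27}$ & $A_6$ & 91 & $G_{36}=W(E_7)$ & $\Sp_6(2)$ & 175939\\
$G_{28}=W(F_4)$ & $2^4.(S_3\times S_3)$ & 113 & $G_{37}=W(E_8)$ & $\Or_8^+(2)$ & 18484285\\
$G_{29}$ & $2^4.S_5$ & 271 & & &\\[6pt]
\end{tabular}
\caption{Values of $\Sigma_N(W)$ for the exceptional reflection groups.}
\label{table1}
\end{table}

Question~4.1 of \cite{GKS} asks which almost simple groups behave like $S_n$. Azad, Britnell and Gill \cite{ABG} proved that $\sigma_N=\Sigma_N$ for groups of Lie type of twisted rank one. Our last theorem applies in every rank.

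\begin{thm}\label{t: lie}
For each $r$ there is a constant $c$ with the following property. Let $\B G$ be a connected reductive group of rank $r$ over $\F_q$, of characteristic $p$, with simply connected derived subgroup, and let $G=\B G(\F_q)$. Suppose that each of $q-1$, $q$ and $q+1$ has a prime divisor greater than $c$. Then $\sigma_N(G)=\Sigma_N(G)$, and $G$ has a unique minimal cover by maximal nilpotent subgroups. It consists of the groups $Z(C)\times U$, where $C$ is the centralizer in $G$ of a semisimple element of $G$ and $U$ is a Sylow $p$-subgroup of $C$.
\end{thm}

Only $O((\log X)^c)$ integers $q\leq X$ fail the hypothesis, so it holds for almost all prime powers.

\begin{cor}\label{c: simple}
Fix a Lie type other than the Suzuki and Ree types. For all prime powers $q$ outside a set of relative density zero, the simple group $L$ of that type over $\F_q$ has a unique minimal cover by maximal nilpotent subgroups, and $\sigma_N(L)=\Sigma_N(L)$. The same holds for the group of inner-diagonal automorphisms of $L$.
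\end{cor}

We prove Theorem~\ref{t: wreath} in Section~\ref{s: wreath}, Theorem~\ref{t: main} in Section~\ref{s: exceptional} and Theorem~\ref{t: lie} in Section~\ref{s: lie}. In Section~\ref{s: other} we compare these results with earlier work and say what remains open.

\section{Nilpotent covers of wreath products}\label{s: wreath}

Here we prove Theorem~\ref{t: wreath}. We call an element $x$ of a finite group $G$ \emph{solitary} if it lies in only one maximal nilpotent subgroup. We denote that subgroup by $N(x)$ and call it \emph{essential}. The strategy of covering a group by essential subgroups is taken from \cite{GKS}.

We use the following remarks freely. If $K$ is nilpotent and $x\in K$, then $K_p$ centralizes $x_{p'}$. If $x\in H\leq G$ and $x$ is solitary in $G$, then it is solitary in $H$, with essential subgroup $N(x)\cap H$. A central subgroup $Z$ lies in every maximal nilpotent subgroup, and $K$ is nilpotent if and only if $KZ/Z$ is, so all our questions have the same answers for $G$ and $G/Z$.

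\begin{lem}\label{l: essential}\leavevmode
\begin{enumerate}
\item Suppose that a set $\mathcal M$ of essential subgroups covers $G$. Then $\mathcal M$ is the unique minimal cover of $G$ by maximal nilpotent subgroups, $\sigma_N(G)=\Sigma_N(G)=|\mathcal M|$, and $\mathcal M$ consists of $\Gamma_N(G)$ conjugacy classes.
\item If $x$ is solitary, then each $g\in G$ with $g_{2'}=x_{2'}$ lies in a conjugate of $N(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choosing one solitary element from each member of $\mathcal M$ gives a non-nilpotent set, and every cover by maximal nilpotent subgroups contains $\mathcal M$. The claim about $\Gamma_N(G)$ follows because the members of a normal cover can be enlarged to maximal nilpotent subgroups one class at a time.

(ii) Put $y=x_{2'}$, and let $P$ be a Sylow $2$-subgroup of $\CENT_G(y)$ containing $x_2$. Then $P\times\langle y\rangle\leq N(x)$, and $g_2$ lies in a $\CENT_G(y)$-conjugate of $P$.
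\end{proof}

For the rest of this section $A$ is a finite nilpotent group acting freely on a set $X$ with $n$ orbits. We identify $G=A\wr S_n$ with the group $\Aut_A(X)$ of permutations of $X$ that commute with $A$. The \emph{components} of a subgroup $K$ of $G$ are the orbits of $K\times A$ on $X$, and the \emph{degree} of a component is the number of $A$-orbits in it. The components of $\langle x\rangle$ are the \emph{cycles} of $x$. If $\omega$ lies in a cycle of degree $t$, then $x^t\omega=a\omega$ for a unique $a\in A$. The conjugacy class of $a$ is the \emph{label} of the cycle. Labels can be prescribed arbitrarily, and two cycles of $x$ with equal degrees and labels are isomorphic $(\langle x\rangle\times A)$-sets.

Let $Y$ be a union of $t$ orbits of $A$. Choose an $A$-isomorphism $Y\cong\prod_pY_p$, where $Y_p$ is a free $A_p$-set with $t_p$ orbits, and choose a Sylow $p$-subgroup of each group $\Aut_{A_p}(Y_p)\cong A_p\wr S_{t_p}$. We call the direct product of these Sylow subgroups a \emph{standard group on $Y$}. A \emph{standard subgroup of $G$ of type $T$}, for a partition $T$ of $n$, is a direct product of standard groups on sets that partition $X$ and whose degrees are the parts of $T$. These sets are its components. Standard subgroups are nilpotent, and those of a given type form one conjugacy class.

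\begin{lem}\label{l: standard}
Every nilpotent subgroup $K$ of $G$ lies in a standard subgroup with the same components. If these components are the cycles of an element $x\in K$, then that standard subgroup is determined by $x$.
\end{lem}
\begin{proof}
It suffices to consider a single component $Y$. The nilpotent group $L=K\times A$ is transitive on $Y$. If $H$ is a point stabilizer, then $Y\cong L/H\cong\prod_pL_p/H_p$. Thus $Y=\prod_pY_p$, where $Y_p$ is the set of $L_{p'}$-orbits, and $L_p$ moves only the coordinate $Y_p$. In particular $A_p$ is free on $Y_p$, and $K_p$ induces a $p$-subgroup of $\Aut_{A_p}(Y_p)$. This proves the first statement.

Suppose that $\langle x\rangle\times A$ is also transitive on $Y$. The orbits of its Hall $p'$-subgroup and those of $L_{p'}$ all have size $|Y|_{p'}$, so they coincide. Hence $x$ determines the decomposition $Y=\prod Y_p$. A Sylow $p$-subgroup of $A_p\wr S_{t_p}$ is the full preimage of one of $S_{t_p}$. The $t_p$-cycle induced by $x_p$ lies in only one Sylow $p$-subgroup of $S_{t_p}$ \cite[Lemma~2.2]{GKS}, and the second statement follows.
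\end{proof}

We call a list of conjugacy classes of $A$ \emph{separated} if, for each prime $p$, no $p$ of its entries have the same $p'$-part. We call $x\in G$ \emph{separated} if, for each $t$, the labels of its cycles of degree $t$ form a separated list.

\begin{lem}\label{l: separated}
A separated element $x$ is solitary, and $N(x)$ is a standard subgroup whose components are the cycles of~$x$.
\end{lem}
\begin{proof}
Let $K$ be a nilpotent subgroup containing $x$, and let $Y=\prod Y_p$ be a component of $K$. By Lemma~\ref{l: standard} it is enough to show that $Y$ is a cycle of $x$. If it is not, then some $x_p$ has more than one cycle on $Y_p$. The degrees of these cycles are powers of $p$, and so is their sum. Hence the least degree, say $b$, is attained by at least $p$ cycles $Z_1,\dots,Z_p$. Let $Z'$ be a cycle of $x_{p'}$ on $\prod_{\ell\neq p}Y_\ell$, of degree $d$. Each $Z_i\times Z'$ is a cycle of $x$ of degree $bd$. The $p'$-part of its label is determined by the action of $x^{bd}$ on $Z'$, so it does not depend on $i$. This is a contradiction.
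\end{proof}

\begin{lem}\label{l: labels}
For each $j\leq\kappa$ there is a separated list of $j$ classes of $A$. If $A=\Z/m\Z$, then the list can be chosen with sum zero.
\end{lem}
\begin{proof}
Identify the set of classes of $A$ with $\prod_p\Z/k(A_p)\Z$, and put $\delta=\kappa/k(A)$. Then $\delta k(A_p)\leq p-1$ for all $p$, with equality for some $p$; taking $p=2$ shows that $\delta\leq1$. Consider the classes $(c_p)$ for which the fractional part of $\sum_pc_p/k(A_p)$ lies in $[0,\delta)$. As $c_p$ varies with the other coordinates fixed, the sum takes $k(A_p)$ equally spaced values modulo~$1$. At most $p-1$ of these lie in $[0,\delta)$, and exactly $p-1$ do so when $\delta k(A_p)=p-1$. We therefore have a separated list of exactly $\kappa$ classes, and its sublists are separated.

If $A=\Z/m\Z$, take instead the integers $i$ with $|i|\leq j/2$, omitting $0$ when $j$ is even. Suppose that $p$ of them are congruent modulo $m_{p'}$. The largest and smallest of these differ by at least $(p-1)m_{p'}\geq j$. This forces $j$ to be even and equal to $(p-1)m_{p'}$, so $p$ is odd, and the $p$ integers form an arithmetic progression from $-j/2$ to $j/2$. Its middle term is $0$, which was omitted.
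\end{proof}

\begin{prop}\label{p: cover}
The standard subgroups with types in $\mathcal P_\kappa(n)$ cover $G$.
\end{prop}
\begin{proof}
Choose $p$ with $\kappa=(p-1)k(A_{p'})$. Given $g\in G$, put $y=g_{p'}$ and let $P$ be a Sylow $p$-subgroup of $\CENT_G(y)$ containing $g_p$. The cycles of $y$ have degrees prime to $p$ and labels in $A_{p'}$. On the cycles with a given degree $d$ and a given label, $\CENT_G(y)$ induces the full symmetric group. So $P$ induces a Sylow $p$-subgroup of that group, which has at most $p-1$ orbits of each length $p^i$. It follows that the nilpotent group $P\times\langle y\rangle$ has at most $\kappa$ components of each degree $dp^i$. Now apply Lemma~\ref{l: standard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: wreath}]
By Lemmas~\ref{l: separated} and~\ref{l: labels}, the subgroups in Proposition~\ref{p: cover} are essential, so Lemma~\ref{l: essential} applies to $G=A\wr S_n$. It remains to count them. The group $A\wr S_t$ has $|A|^t(t-1)!$ elements with a single cycle, and each lies in exactly one standard group of degree $t$. By induction on $a$, the iterated wreath product of $a$ copies of $C_p$ contains $(p-1)^ap^{(p^a-1)/(p-1)-a}$ cycles of length $p^a$. So a standard group of degree $t$ contains $w(t)/t$ elements with a single cycle, and there are $|A|^tt!/w(t)$ such groups. There are $n!/\prod_t m_t!\,(t!)^{m_t}$ ways to choose the components, and the formula follows.

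Now let $A=\Z/m\Z$. The sum of the labels is a homomorphism $\phi\colon G\to A$, and $H=G(m,e,n)$ is a subgroup containing $\ker\phi$. By Lemma~\ref{l: labels}, each essential subgroup $N$ of $G$ contains a solitary element of $G$ lying in $H$. Hence the groups $N\cap H$ are distinct essential subgroups of $H$, they cover $H$, and $N\cap H$ has the same components as $N$. By Lemma~\ref{l: standard}, $N$ contains a conjugate of every element whose cycle degrees form the type of $N$. So $\phi(N)=A$ and $G=NH$. Thus each type gives exactly one $H$-class, and the numbers for $H$ are those for $G$.
\end{proof}

\section{Nilpotent covers of exceptional reflection groups}\label{s: exceptional}

In this section we prove Theorem~\ref{t: main} and verify Table~\ref{table1}. For the structure of the groups we refer to \cite{LT,Atlas}, and for conjugacy classes and centralizers in classical groups to \cite{Wall,LS}. When an element $x$ is under discussion, $K$ denotes an arbitrary nilpotent subgroup containing it. We begin with two lemmas on coprime action.

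\begin{lem}\label{l: lift}
Let $V$ be a normal $2$-subgroup of $G$ and let $y\in G$ have odd order. Suppose that $G/V$ has a solitary element $\bar x$ with $\bar x_{2'}=yV$ and $N(\bar x)_{2'}=\langle yV\rangle$. Then $y$ is the $2'$-part of a solitary element $x$ such that $N(x)$ maps onto $N(\bar x)$. Exactly $|V:\CENT_V(y)|$ maximal nilpotent subgroups of $G$ map onto $N(\bar x)$, and they are conjugate.
\end{lem}
\begin{proof}
Let $P$ be the preimage of $N(\bar x)_2$. By coprime action $P=V\CENT_P(y)$, so $\bar x_2$ has a preimage $u\in\CENT_P(y)$. Put $x=uy$. Then $K\leq P\langle y\rangle$, and so $K\leq\CENT_P(y)\times\langle y\rangle$. Any maximal nilpotent subgroup mapping onto $N(\bar x)$ has the form $\CENT_P(Y)\times Y$ for a Hall $2'$-subgroup $Y$ of $P\langle y\rangle$. These subgroups $Y$ are conjugate, and there are $|P:\CENT_P(y)|=|V:\CENT_V(y)|$ of them.
\end{proof}

\begin{lem}\label{l: coprime}
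Let $Q\rtimes S$ be a finite group with $Q$ nilpotent of order prime to $|S|$. Let $s\in S$ satisfy $\CENT_Q(s)=\CENT_Q(S)$. Then every subgroup that contains $s$ and has order prime to $|Q|$ lies in $S$.
\end{lem}
\begin{proof}
By the Schur--Zassenhaus theorem the subgroup lies in $S^g$ for some $g\in Q$. Then $gsg^{-1}\in S\cap Qs=\{s\}$, so $g$ centralizes $S$.
\end{proof}

\begin{prop}\label{p: small}
Each of $G_4,\dots,G_{31}$ is covered by essential subgroups, and their number is as in Table~\ref{table1}.
\end{prop}
\begin{proof}
Except for $W(F_4)$, we work in $W/Z(W)$.

\emph{The groups $A_4$, $S_4$, $A_5$, $\mathrm{PSL}_2(7)$ and $A_6$.} All elements have prime power order, so the maximal nilpotent subgroups are the Sylow subgroups. An abelian Sylow subgroup is the centralizer of each of its nonidentity elements. The others are dihedral of order $8$, and equal $\CENT(x^2)$ for each of their elements $x$ of order $4$. So all Sylow subgroups are essential. There are $5$, $7$, $21$, $57$ and $91$ of them, respectively.

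\emph{The affine group $\mathrm{ASL}_2(3)$.} The Sylow $2$-subgroups are quaternion. So a nilpotent subgroup of even order has a central involution, and lies in the stabilizer $\SL_2(3)$ of the unique fixed point of that involution. Hence elements of orders $4$ and $6$ are solitary, and they give $9+36$ subgroups. The map $(a,b)\mapsto(a+b,b+1)$ has no fixed point and lies in a unique Sylow $3$-subgroup, so the four Sylow $3$-subgroups are essential too. These $49$ subgroups form a cover.

\emph{The groups $2^4.S_5$ and $2^4.S_6$.} The elements of $S_5$ of cycle types $(4,1)$, $(3,2)$, $(5)$ give $15$, $10$, $6$ essential subgroups. Those of $S_6$ of types $(4,2)$, $(3,2,1)$, $(6)$, $(5,1)$ give $45$, $60$, $60$, $36$. With these elements and $V=2^4$, Lemma~\ref{l: lift} applies to every $y$ of odd order, and Lemma~\ref{l: essential}(ii) yields a cover. The action of $S_5$ or $S_6$ on $V$ is faithful, so $\CENT_V(y)=1$ if $y$ has order $5$. A Sylow $3$-subgroup of $S_6$ is also one of $\mathrm{GL}_4(2)$, so its two classes of elements of order $3$ give indices $|V:\CENT_V(y)|$ equal to $4$ and $16$. The group $G_{29}$ contains $G(4,4,4)$ with index $5$. This subgroup contains the preimage of $V$, and in it the centralizer of a $3$-cycle $y$ is $\langle y\rangle\times Z(G_{29})$; so $\CENT_V(y)=1$. The totals are $15+16(10+6)=271$ and $45+4\cdot60+16(60+36)=1821$.

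\emph{The group $W=W(F_4)$.} There is a surjection $W\to S_3\times S_3$, with kernel $V$ of order $32$, which sends the two classes of reflections to the transpositions of the two factors. By \cite{CarterW}, the elements of order $3$ form classes $A_2$, $\tilde A_2$ and $A_2\times\tilde A_2$, with centralizers of orders $36$, $36$ and $72$. Lemma~\ref{l: lift} applies to $y=1$, giving $9$ subgroups. It also applies to the first two classes, where $|\CENT_V(y)|=36/18=2$, giving $3\cdot16$ subgroups each. Let $x$ be a Coxeter element, of order $12$. Then $x^4$ is in the third class, so $\CENT_W(x^4)$ has the normal Sylow $2$-subgroup $\CENT_V(x^4)$. Also $|\CENT_W(x^3)|=96$. Hence $K\leq\CENT_V(x^4)\times\langle x^4\rangle$, and $x$ is solitary. This gives $8$ more subgroups, making $113$.

\emph{The group $A_5\wr\langle\tau\rangle$, with base group $B$.} Let $x=(a,b)\in B$, where $a$ and $b$ are nontrivial and not conjugate. The entries of $x_{2'}$ are not conjugate, so $K\leq B$. Hence $x$ is solitary, and $N(x)$ is a product of two Sylow subgroups of $A_5$. This gives $21^2-5^2-10^2=316$ subgroups. Next let $x=(h,1)\tau$, where $h\neq1$ lies in the Sylow subgroup $P$ of $A_5$. Since $x^2=(h,h)$, we have $K\cap B\leq P\times P$, so $K\leq P\wr\langle\tau\rangle$. The latter group is nilpotent if $|P|=4$, and otherwise $K=\langle x\rangle$. So $x$ is solitary. Counting the elements conjugate to such an $x$, we obtain $60(15/12+20/2+24/4)=1035$ subgroups. Every element of odd order is conjugate to one of the elements $x_{2'}$ considered, so these $1351$ subgroups form a cover.
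\end{proof}

\begin{prop}\label{p: E}
Each of $\Or_6^-(2)$, $\Sp_6(2)$ and $\Or_8^+(2)$ is covered by essential subgroups, and their number is as in Table~\ref{table1}.
\end{prop}
\begin{proof}
Let $G$ be one of these groups and $V$ its natural module. A class of elements of odd order is determined by its characteristic polynomial $\prod_d\Phi_d^{m_d}$, where $\Phi_d$ is the cyclotomic polynomial. The possibilities are as follows.
\[
\begin{array}{ll}
\Or_6^-(2): & \Phi_1^6,\ \Phi_1^4\Phi_3,\ \Phi_1^2\Phi_3^2,\ \Phi_3^3,\ \Phi_1^2\Phi_5,\ \Phi_9;\\
\Sp_6(2): & \text{these six, and }\Phi_3\Phi_5,\ \Phi_7;\\
\Or_8^+(2): & \text{these eight multiplied by $\Phi_1^2$, and }\Phi_3^4,\ \Phi_5^2,\ \Phi_3\Phi_9,\ \Phi_{15}.
\end{array}
\]
Let $y$ have odd order. Then $V$ is the orthogonal sum of the spaces $V_d=\ker\Phi_d(y)$, and $\CENT_G(y)=\prod H_d$. Here $H_1$ is the isometry group of $V_1$, $H_3=\GU_{m_3}(2)$, $H_5=\GU_{m_5}(4)$, and $H_d=\langle y|_{V_d}\rangle$ for $d=7,9,15$. Each $H_d$ contains a unipotent element with a single Jordan block on its natural module. Let $u$ be the product of these, and put $x=uy$, so that $V$ is a cyclic $\langle x\rangle$-module. A single Jordan block preserves only one complete flag, so $u$ lies in a unique Sylow $2$-subgroup $U=\prod U_d$ of $\CENT_G(y)$. Thus $K_2\leq U$.

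Put $Z_d=\langle y|_{V_d}\rangle$ for $d\neq9$. If $V_9\neq0$, then $z=y|_{V_9}$ lies in a unique Sylow $3$-subgroup $Z_9\cong C_3\wr C_3$ of the isometry group of $V_9$. Indeed, cubes are central in $C_3\wr C_3$, so any such subgroup lies in $\CENT(z^3)=\GU_3(2)$, and it is generated by $z$ and the normal subgroup of $\GU_3(2)$ of order $27$ and exponent $3$.

We claim that $K_{2'}\leq\prod Z_d$. The elements of odd order in $\CENT_G(x)$ form the group $\prod\langle y|_{V_d}\rangle$, so the claim holds if $K_{2'}$ is abelian. Otherwise $K_3$ is nonabelian, and $V$ has a unique irreducible $K_3$-submodule $V'$ of dimension $6$, whose endomorphism field is $\F_4$. Then $K_{3'}$ acts trivially on $V'$. So $x|_{V'}$ is a $3$-element for which $V'$ is cyclic, which forces $V'=V_9$. Thus $K$ induces a subgroup of $Z_9$ on $V_9$. On $V_9^\perp$, which has dimension at most $2$, it induces an abelian group. The claim follows.

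Hence $x$ is solitary and $N(x)=U\times\prod Z_d$. By Lemma~\ref{l: essential}(ii) these subgroups cover $G$. Each $V_d$ has a single irreducible $N(x)_{2'}$-constituent up to isomorphism and duality, and these differ for different $d$. So $N(x)$ determines $U$ and all the $V_d$ and $Z_d$. It therefore arises from exactly $\prod f_d$ pairs $(y,U)$, where $f_d$ is the number of elements of order $d$ in $Z_d$; thus $f_9=36$, and $f_d=\varphi(d)$ otherwise. The class of $y$ accordingly gives $|G|/\prod b_d$ subgroups, where $b_d=f_d\,|\NORM_{H_d}(U_d)|$ and the product is over the $d$ with $m_d>0$. If $m_1=2k$, then $b_1$ is $2^{k^2}$ in the symplectic case and $2^{k^2-k+1}$ in the orthogonal case. Further, $b_3=6,12,144,1152$ for $m_3=1,2,3,4$; $b_5=20,240$ for $m_5=1,2$; and $b_7=42$, $b_9=324$, $b_{15}=120$. Summing over the classes, with $|G|=51840$, $1451520$ and $348364800$, gives $5461$, $175939$ and $18484285$.
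\end{proof}

For the last three groups, let $V=\F_3^n$ with the standard inner product, where $n$ is $5$ or $6$. Let $O=\Or(V)$, of order $103680$ or $26127360$. Let $G$ be the kernel of the spinor norm, which sends the reflection in $v$ to $v\cdot v=\pm1$. Then $G/\{\pm1\}$ is the central quotient of $G_{32}$ and $G_{33}$ if $n=5$, and of $G_{34}$ if $n=6$. We write $r_k$ for any involution whose $(-1)$-eigenspace has dimension $k$ and discriminant $1$. For each $k$ these elements form one $O$-class, contained in $G$.

A $3$-element $u$ gives an orthogonal decomposition of $V$ into spaces $V_i=J_i\otimes M_i$, where $u$ acts as a Jordan block of size $i$ on $J_i$ and trivially on $M_i$. Its $O$-class is determined by its Jordan type and the discriminants of the $V_i$. We have $\CENT_O(u)=Q\rtimes R$, where $Q$ is a $3$-group containing $u$ and $R=\prod_{i\text{ odd}}\Or(M_i)\times\prod_{i\text{ even}}\Sp(M_i)$. We call $u$ \emph{special} if it has type $(3,1^3)$ and $V_1$ has discriminant $1$. The other nontrivial classes appear in Table~\ref{table2}. There $S$ is a Sylow $2$-subgroup of $R\cap G$ and $s\in S$. The element $\iota\in\Sp(M_2)$ has order $4$. The element $\eta\in\Or(V_1)\cap G$ has order $4$, and its eigenvalues on $V_1$ are $-1$ and $\pm\sqrt{-1}$.

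\begin{table}[ht]
\begin{tabular}{cclcllllr}
Row & $n$ & Type & $\operatorname{disc}V_1$ & $R$ & $S$ & $s$ & $\CENT_O(s)$ & Number\\
\hline\\[-8pt]
1 & 5 & $(5)$ & & $2$ & $2$ & $1$ & $\Or_5$ & $160$\\
2 & 5 & $(3,1^2)$ & $-1$ & $2^3$ & $2^2$ & $r_1$ & $\Or_4^+\times\Or_1$ & $45\cdot16$\\
3 & 6 & $(5,1)$ & $-1$ & $2^2$ & $2$ & $1$ & $\Or_6^-$ & $1120$\\
4 & 6 & $(5,1)$ & $1$ & $2^2$ & $2^2$ & $r_1$ & $\Or_5\times\Or_1$ & $126\cdot160$\\
5 & 6 & $(3^2)$ & & $D_8$ & $2^2$ & $r_3$ & $\Or_3\times\Or_3$ & $5670\cdot16$\\
6 & 5 & $(3,1^2)$ & $1$ & $2\times D_8$ & $2^3$ & $r_2$ & $\Or_3\times\Or_2^-$ & $1080$\\
7 & 5 & $(2^2,1)$ & $1$ & $\SL_2\times2$ & $Q_8\times2$ & $\iota$ & $\GU_2\times\Or_1$ & $360$\\
8 & 6 & $(2^2,1^2)$ & $1$ & $\SL_2\times D_8$ & $Q_8\times2^2$ & $\iota r_1$ & $\GU_2\times\Or_1\times\Or_1$ & $22680$\\
9 & 6 & $(3,1^3)$ & $-1$ & $2^2\times S_4$ & $2\times D_8$ & $\eta$ & $\Or_3\times\Or_1\times C_4$ & $136080$\\[6pt]
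\end{tabular}
\caption{Essential subgroups from non-special $3$-elements. All classical groups have $q=3$.}
\label{table2}
\end{table}

\begin{lem}\label{l: nonspecial}
The elements of $G$ whose $3$-part is not special are covered by $3751$ essential subgroups if $n=5$, and by $615091$ if $n=6$.
\end{lem}
\begin{proof}
A subgroup $P$ of order $5$ or $7$ is a Sylow subgroup, and $\CENT_O(P)$ is abelian, of order $20$ if $n=5$ and of order $40$ or $28$ if $n=6$. So $\CENT_G(P)$ is essential. This gives $1296$ subgroups if $n=5$ and $163296+155520$ if $n=6$. They cover the elements of order divisible by $5$ or $7$.

The Sylow $2$-subgroups are essential. For $n=5$ there are $135$, and a regular unipotent element of $\mathrm{SU}_4(2)\cong\Omega_5(3)$ is solitary. For $n=6$, let $x\in G$ act as a negative $4$-cycle on the first four coordinates and as a negative $2$-cycle on the plane $E$ of the last two. The stabilizer $\Or_4^+(3)\times D_8$ of $E$ has odd index $2835$ in $O$. So $K_2$ preserves a plane isometric to $E$. On that plane $x^4=1$, so it is $E$, and hence $K$ preserves $E$. Reduction modulo $3$ identifies $W(F_4)$ with $\Or_4^+(3)$. The negative $4$-cycle is a product of three reflections of one class and one of the other, so its image in $S_3\times S_3$ is a pair of transpositions. Thus $x$ is solitary in $O$, and $N(x)$ is a Sylow $2$-subgroup. There are $2835\cdot9=25515$ of these.

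Now take a row of Table~\ref{table2} and put $x=su$. In each case $u$ is a regular unipotent element of $\CENT_O(s)$, so it lies in a unique Sylow $3$-subgroup $U$ of that group, and $K_3\leq U$. In rows 1--5 we have $S=\langle-1,s\rangle$, and in rows 6--9 we have $U=\langle u\rangle$. So $S$ centralizes $U$. Since $\CENT_Q(s)\leq U$, it follows that $\CENT_Q(s)=\CENT_Q(S)$. Moreover $S$ is the only Sylow $2$-subgroup of $R\cap G$ containing $s$: it is normal in rows 1--8, and in row 9 the element $s$ has order $4$ in $R\cap G\cong2\times S_4$. Hence $K_{3'}\leq QS$, and $K_{3'}\leq S$ by Lemma~\ref{l: coprime}. So $x$ is solitary, with $N(x)=S\times U$. By Lemma~\ref{l: essential}(ii), the $O$-conjugates of these subgroups cover the remaining elements in the statement.

The last column of the table counts these conjugates. In rows 1--5 it is the number of conjugates of $S$ times the number of Sylow $3$-subgroups of $\CENT_O(s)$. In rows 6--9 it is $|O|/(6|\NORM_R(S)|)$, because $u$ is $O$-conjugate to $u^{-1}$ and $\CENT_Q(S)=\langle u\rangle$. Adding up gives the stated totals.
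\end{proof}

There are no special elements when $n=5$, so this settles $G_{32}$ and $G_{33}$.

\begin{prop}\label{p: G34}
Let $n=6$. Then $\sigma_N(G)=\Sigma_N(G)=630211$. There are exactly $12^{1680}$ minimal covers of $G$ by maximal nilpotent subgroups, and none is normal.
\end{prop}
\begin{proof}
Let $u$ be special. Then $Q$ is the unipotent radical of the stabilizer of a singular line $\langle z\rangle$, and we identify it with $z^\perp/\langle z\rangle$. The special elements of $Q$ are the vectors of norm $-1$, and $Q=\langle u\rangle\perp V_1$. We have $R=\{\pm1\}\times\Or(V_1)$, and $\Or(V_1)\cap G$ acts as $C_2\wr C_3$ on an orthonormal basis $v_1,v_2,v_3$ of $V_1$. Therefore
\[
\CENT_G(u)=\{\pm1\}\times\langle u\rangle\times(S_3\wr C_3),
\]
and the involutions in the three factors $S_3$ are reflections $r_1$. The number of subgroups $\langle u\rangle$ is $|O|/(2\cdot81\cdot96)=1680$.

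A $2$-element of $\CENT_G(u)$ is, up to sign, a product of $j$ reflections from distinct factors $S_3$, where $j\leq3$. If $j$ is $0$, $1$ or $3$, then its product with $u$ lies in an essential subgroup from row 3, 4 or 5. Let $\mathcal X$ be the set of remaining elements with special $3$-part. These have the form $x=\pm t_1t_2u$, where, after renumbering, $t_i$ is an involution in the $i$th factor.

The group $\CENT_O(t_1t_2)=\Or_4^+(3)\times D_8$ has abelian Sylow $3$-subgroups, so $K\leq\CENT_G(u)$. Since $K_3$ centralizes $t_1t_2$, the group $K$ normalizes each factor $S_3$. Hence the maximal nilpotent subgroups containing $x$ are the four groups
\[
\langle-1,u,t_1,t_2\rangle\times T,
\]
where $T$ is a subgroup of prime order in the third factor. They are abelian of order $48$ or $72$, so none is among the subgroups found in Lemma~\ref{l: nonspecial}. Those subgroups therefore cover precisely $G\setminus\mathcal X$.

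For each $\langle u\rangle$, regard the $27$ triples $(t_1,t_2,t_3)$ of involutions as the points of a $3\times3\times3$ cube. Regard the sets $\{\pm t_it_ju^{\pm1}\}$ as its $27$ lines parallel to the axes. The lines of all the cubes partition $\mathcal X$. A subgroup with $T=\langle t_3\rangle$ meets $\mathcal X$ in the three lines through the point $(t_1,t_2,t_3)$. The subgroup with $|T|=3$ meets $\mathcal X$ in one line, because $\pm u$ are the only vectors of norm $-1$ in $\langle u,v_3\rangle$. Thus no nilpotent subgroup meets lines of two cubes, and at least nine subgroups are needed for each cube. Nine subgroups suffice exactly when they correspond to nine points meeting each line once, that is, to one of the $12$ Latin squares of order $3$.

Hence $\Sigma_N(G)=615091+9\cdot1680=630211$, and there are $12^{1680}$ minimal covers by maximal nilpotent subgroups. None is normal, since $\CENT_G(u)$ is transitive on the $27$ points. Finally, take a solitary element from each of the $615091$ essential subgroups, and an element from each of nine parallel lines in each cube. These elements form a non-nilpotent set.
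\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
We have shown that each irreducible group satisfies $\sigma_N=\Sigma_N$, and that each one other than $G_{34}$ is covered by essential subgroups. The maximal nilpotent subgroups of a direct product are the products of maximal nilpotent subgroups of the factors. So products of essential subgroups are essential. Likewise, products of covers are covers, and products of non-nilpotent sets are non-nilpotent. This proves (i), the equality $\sigma_N(W)=\Sigma_N(W)$, and the multiplicativity of $\Sigma_N$.

Let $W=G_{34}\times H$, let $\mathcal M$ be a minimal cover by maximal nilpotent subgroups, and let $Y$ be a largest non-nilpotent subset of $H$. For $y\in Y$, let $\mathcal M_y$ consist of the members $K\times L$ of $\mathcal M$ with $y\in L$. The sets $\mathcal M_y$ are disjoint, and the first factors of each cover $G_{34}$. Since $|\mathcal M|=\Sigma_N(G_{34})|Y|$, each of these covers of $G_{34}$ is minimal. They would be normal if $\mathcal M$ were, so (ii) follows from Proposition~\ref{p: G34}.
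\end{proof}

\section{Nilpotent covers of groups of Lie type}\label{s: lie}

Here we prove Theorem~\ref{t: lie}. Instead of looking for solitary elements, we construct a non-nilpotent set using Haxell's theorem \cite{Haxell}: \emph{if the vertices of a finite graph of maximum degree $\Delta$ are partitioned into nonempty parts of size at least $2\Delta$, then some independent set meets every part.}

Bold letters denote algebraic groups. The corresponding Gothic and italic letters denote their Lie algebras and groups of $\F_q$-points, and \emph{rational} means defined over $\F_q$. Implied constants depend only on $r$. We fix a number $b$ that is sufficiently large in terms of $r$, and let $\pi$ be the set of primes up to $b$.

The order of a rational torus of dimension at most $r$ is a product of values $\Phi_d(q)$ with $\varphi(d)\leq r$. For $d\geq3$, the greatest prime divisor of $\Phi_d(q)$ tends to infinity with $q$, by a theorem of Siegel \cite{Siegel}. So we can choose $c\geq b$ such that the hypothesis of Theorem~\ref{t: lie} implies that $p>b$ and
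\begin{equation}\label{e: torus}
|Y|_{\pi'}>b\quad\text{for every rational torus $\B Y$ with $1\leq\dim\B Y\leq r$.}
\end{equation}
As $p$ is large, the following standard facts hold; see \cite[Chapters 3 and 5]{Carter}, \cite{SS} and \cite[Section 5]{Jantzen}.

\begin{enumerate}
\item[(F1)] The centralizer $\B C$ of a semisimple element $s$ is connected and reductive, and $\fr c=\fr g^s$. If $s\in G$, then $Z(C)=Z(\B C)(\F_q)$. The regular unipotent elements of $\B C$ form a dense class in its unipotent variety. Each lies in a unique Borel subgroup of $\B C$ and commutes with no noncentral semisimple element of $\B C$. The exponential is a rational equivariant bijection from nilpotent to unipotent elements. A maximal torus is the centralizer of its Lie algebra. The Sylow $\ell$-subgroups of $G$ are abelian for $\ell\notin\pi\cup\{p\}$.
\item[(F2)] A cocharacter $\lambda$ defines a grading $\fr g=\bigoplus\fr g_i$ and a parabolic subgroup $\B P=\B Q\rtimes\B M$, with $\fr m=\fr g_0$ and $\fr q=\fr g_{>0}$. The cocharacters \emph{associated} with a nilpotent element $e$ are conjugate under $\CENT_{\B G}(e)$. For each of them, $e\in\fr g_2$, $[\fr g_0,e]=\fr g_2$ and $\CENT_{\B G}(e)\leq\B P$; the group $\CENT_{\B M}(e)$ is reductive with $O(1)$ components; and the $\B G$-orbit of $e$ meets $\fr g_{\geq2}$ in a single $\B P$-orbit.
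\item[(F3)] Let $\B C$ be a connected reductive subgroup of maximal rank, and let $\lambda$ be the sum of its positive coroots, for some maximal torus $\B T$ and Borel subgroup. Then $\B C\cap\B M=\B T$, and $\B C\cap\B Q$ is the unipotent radical of the Borel subgroup. The space $\fr c_2$ is the sum of the simple root spaces. Its elements with all coordinates nonzero are the ones that are regular in $\fr c$, and $\lambda$ is associated with each of them in $\B G$ \cite{FR}.
\end{enumerate}

From now on $\B C$ denotes the centralizer of a semisimple element of $G$, and
\[
\B S=Z(\B C)^\circ,\qquad\B L=\CENT_{\B G}(\B S),\qquad\rho=r-\dim\B S.
\]
Primed symbols refer to a second such group $\B C'$. Since $|Z(\B C):\B S|=O(1)$, every $\pi'$-element of $Z(\B C)$ lies in $\B S$.

\begin{lem}\label{l: generic}
There is $s\in Z(C)$ with $\CENT_{\B G}(s)=\B C$ and $\CENT_{\B G}(s_{\pi'})=\B L$.
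\end{lem}
\begin{proof}
Let $\B C=\CENT_{\B G}(t)$, with $t\in G$. Then $t_{\pi'}\in\B S$, so $\B C=\CENT_{\B L}(t_\pi)$. Take a rational maximal torus of $\B C$ and a root $\alpha$ of $\B G$ that is nontrivial on $\B S$. Let $\B Y$ be the common kernel of the roots of $\B C$ and the Galois conjugates of $\alpha$. It has $O(1)$ components, and $\B Y^\circ$ is a proper rational subtorus of $\B S$. The kernel of $\alpha$ on $S_{\pi'}$ lies in $\B Y^\circ$, so it has index greater than $b$, by \eqref{e: torus} applied to $\B S/\B Y^\circ$. There are fewer than $b$ roots, so some $z\in S_{\pi'}$ avoids all these kernels. Then $\CENT_{\B G}(z)=\B L$, and we take $s=t_\pi z$.
\end{proof}

We fix such an element $s$ for each $\B C$. We say that $\B C$ is \emph{adapted} to a rational cocharacter $\lambda$ if $\lambda$ arises from $\B C$ as in (F3). In that case $\dim\fr c_2=\rho$.

\begin{lem}\label{l: fixed}
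Let $\B C$ be adapted to $\lambda$. Let $D$ be a $p'$-subgroup of $L\cap M$ that contains $s$ and fixes a regular element $e$ of $\fr c_2$. Then $\fr g_0^D\subseteq\fr t$, and if $\dim\fr g_0^D=r-j$, then $\dim\fr g_2^D=\rho-j$. If $j=0$, then $D\leq Z(C)$.
\end{lem}
\begin{proof}
We have $\fr s\subseteq\fr g_0^D\subseteq\fr g_0^s=\fr t$. The surjection $\operatorname{ad}e\colon\fr g_0\to\fr g_2$ is $D$-equivariant, so it remains surjective on $D$-fixed points. Its kernel on $\fr t$ is $\fr s$, which gives the dimension of $\fr g_2^D$. If $j=0$, then $D\leq\B T\leq\B C$, and $D$ is central in $\B C$ because it fixes $e$.
\end{proof}

We now define a graph for each rational cocharacter $\lambda$. Its vertices are the $(\B C,e)$ with $\B C$ adapted to $\lambda$ and $e$ a rational regular element of $\fr c_2$. The vertices with a given $\B C$ form a \emph{part}, of size at least $q^\rho-\rho q^{\rho-1}$. We join $(\B C,e)$ to $(\B C',e')$ if $\B C\neq\B C'$ and $\langle s,s'\rangle$ is a nilpotent group that fixes both $e$ and $e'$.

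\begin{prop}\label{p: graph}\leavevmode
\begin{enumerate}
\item If an edge joins the parts of $\B C$ and $\B C'$, then $\B S=\B S'$, and at most $q^{\rho-1}$ vertices of the second part have a neighbour in the first.
\item Each vertex $(\B C,e)$ has degree at most $q^\rho/4$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $(\B C,e)$ and $(\B C',e')$ be adjacent, and put $D=\langle s,s'\rangle$. This is a nilpotent $p'$-group, so $D_{\pi'}$ is central in it, by (F1). Thus $s'_{\pi'}$ lies in $\B C$ and fixes $e$, so it lies in $\B S$, and $\B L\leq\B L'$. By symmetry $\B L=\B L'$, and hence $\B S=Z(\B L)^\circ=\B S'$. Now Lemma~\ref{l: fixed} applies to $D$. If $j=0$, then $s'\in Z(C)$, so $\B C\leq\B C'$; then $s\in\B C'$ fixes $e'$, so $s\in Z(C')$ and $\B C'\leq\B C$. This is impossible, so $j\geq1$. The group $D$ depends only on the two parts, and $e'\in\fr g_2^D$. So there are at most $q^{\rho-j}$ possibilities for $e'$.

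(ii) Put $\B R=\CENT_{\B L\cap\B M}(e)$. By (F2) and (F3), applied in $\B L$, this group is reductive with $O(1)$ components. We have $\CENT_{\B R}(s)=Z(\B C)$, whose identity component $\B S$ is central in $\B R$. So $s$ has finitely many fixed points on the derived subgroup of $\B R^\circ$. A connected algebraic group with such an automorphism is solvable \cite[10.12]{Steinberg}, so $\B R^\circ$ is a torus. It is a maximal torus of $\CENT_{\B L}(e)$, and therefore it is the connected centre of the Levi subgroup $\CENT_{\B L}(\B R^\circ)$.

It follows that $R=A\rtimes H$, where $A$ is an abelian $\pi'$-group and $H$ is a $\pi$-group containing $s_\pi$. The group $\CENT_A(s_\pi)=\CENT_A(s)$ lies in $S$, so it is central in $R$. For any neighbour $(\B C',e')$ we have $s'\in R$, and $\langle s_\pi,s'_\pi\rangle$ is a $\pi$-group. Hence $s'_\pi\in H$, by Lemma~\ref{l: coprime}.

We sort the neighbours according to the subspace $\fr d=\fr g_0^D$ of $\fr t$. It consists of the $X\in\fr t$ for which $\operatorname{ad}X$ commutes with $\operatorname{Ad}s'$. So it is the common kernel of a set of weights of $\fr t$ on $\operatorname{End}\fr g$, and there are $O(1)$ possibilities for it. Fix one, of codimension $j\geq1$. The group $\B C'=\CENT_{\B L}(s'_\pi)$ depends only on the coset $s'_\pi S$, and $s'_\pi\in\CENT_H(\fr d)$. So there are at most $|\CENT_R(\fr d):S|_\pi$ possibilities for $\B C'$.

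The group $\CENT_{\B R^\circ}(\fr d)$ is the common kernel of a set of roots on the connected centre of a Levi subgroup. Thus $\CENT_{\B R}(\fr d)$ has $O(1)$ components, and its identity component is a rational torus $\B Y$ containing $\B S$. The space $\fr y+\fr d$ consists of commuting semisimple elements, so it has dimension at most $r$. Also $\fr y\cap\fr d$ lies in $\fr t$ and centralizes $e$, so it equals $\fr s$. Hence $\dim\B Y/\B S\leq j$. By \eqref{e: torus}, or by $q>b$ if $\B Y=\B S$, we obtain $|\CENT_R(\fr d):S|_\pi=O(q^j/b)$.

For each $\B C'$ there are at most $q^{\rho-j}$ possibilities for $e'$. So the degree is $O(q^\rho/b)$, which is at most $q^\rho/4$ because $b$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: lie}]
By a \emph{pair} we mean $(\B C,U)$, where $U$ is a Sylow $p$-subgroup of $C$. Let $m$ be the number of pairs. The groups $Z(C)\times U$ are nilpotent, and they cover $G$ by the Jordan decomposition. So $\Sigma_N(G)\leq m$.

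Call two rational cocharacters equivalent if they define the same parabolic subgroup $\B P$ and are conjugate in it. They are then conjugate by a unique element of $\B Q$, which must be rational. Choose a representative of each equivalence class. By (F3), each pair can be written as $(\B C,C\cap Q)^g$, where $\B C$ is adapted to a representative $\lambda$ and $g\in Q$. We fix such an expression for each pair, and so assign to each pair a part of one of our graphs.

Distinguish an arbitrary pair. Remove its part from its graph, together with all neighbours of that part. By Proposition~\ref{p: graph}(i), every other part retains at least $q^\rho-(r+1)q^{\rho-1}\geq q^\rho/2$ vertices, and edges join only parts with the same $\rho$. By Proposition~\ref{p: graph}(ii) and Haxell's theorem, applied for each $\lambda$ and $\rho$, we can select pairwise nonadjacent vertices, one from each remaining part. We also select every vertex of the distinguished part. No two selected vertices are adjacent.

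A \emph{witness} for the pair $(\B C,C\cap Q)^g$ is an element $(su)^g$, where $u\in C\cap Q$ and the component $e$ of $\log u$ in $\fr c_2$ gives a selected vertex $(\B C,e)$. Such a $u$ is regular in $\B C$, and every pair has a witness. We claim that if witnesses $x=(su)^g$ and $x'=(s'u')^{g'}$ generate a nilpotent group, then they belong to the same pair.

Indeed, $\langle x_p,x'_p\rangle$ is then a $p$-subgroup of $C^g$ containing the regular unipotent element $x_p$, so $x'_p\in(C\cap Q)^g$. Thus $x'_p$ lies in the closure of the $\B G$-class of $x_p$. By symmetry, $x_p$ and $x'_p$ are $\B G$-conjugate. Moreover $\log x'_p$ lies in $\fr g_{\geq2}$ for both $\lambda$ and $\lambda'$. By (F2) it is both $\B P$-conjugate to $e$ and $\B P'$-conjugate to $e'$. So a $\B P$-conjugate of $\lambda$ and a $\B P'$-conjugate of $\lambda'$ are associated with it. These are conjugate under its centralizer, which lies in $\B P$. Hence $\lambda$ and $\lambda'$ are equivalent, and therefore equal.

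Projecting from $\B P$ to $\B M$, and from $\fr g_{\geq2}$ to $\fr g_2$, we see that $\langle s,s'\rangle$ is nilpotent and fixes $e$ and $e'$. The two vertices are not adjacent, so $\B C=\B C'$ and $s=s'$. Then $s^g(s^{g'})^{-1}$ is a $p'$-element of $Q$, so it is trivial. Thus $\B C^g=\B C^{g'}$, and intersecting with $Q$ shows that the two pairs coincide. This proves the claim, and so $\sigma_N(G)=\Sigma_N(G)=m$.

Now let $\mathcal M$ be a cover by $m$ maximal nilpotent subgroups. Witnesses for the $m-1$ undistinguished pairs lie in $m-1$ different members of $\mathcal M$, none of which contains a witness for the distinguished pair. So the remaining member $K$ contains all the witnesses for that pair. After conjugating by $g^{-1}$, we may write the pair as $(\B C,U)$ with $U=C\cap Q$. Then $K$ contains $s$ and all regular elements of $U$. These make up more than half of $U$, so $U\leq K_p\leq C$, and $K_p=U$.

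The group $K_{p'}$ centralizes $s_{\pi'}$ and $U$, so it lies in $\B L\cap\B P$. It projects isomorphically onto a subgroup of $L\cap M$ that contains $s$ and fixes $\fr c_2$ pointwise. By Lemma~\ref{l: fixed}, $K_{p'}$ is abelian. It therefore centralizes $s$ as well as $U$, so $K_{p'}\leq Z(C)$. By maximality $K=Z(C)\times U$. The distinguished pair was arbitrary, so $\mathcal M$ contains the cover in the statement, and hence equals it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: simple}]
For large $q$, the group $L$ is $G/Z(G)$ with $\B G$ simple and simply connected. Its group of inner-diagonal automorphisms has the same form, for a reductive group with connected centre and the same derived subgroup. The prime powers excluded by Theorem~\ref{t: lie} have relative density zero.
\end{proof}

\section{Nilpotent covers of other groups}\label{s: other}

We finish by comparing our results with earlier work. Question~4.1 of \cite{GKS} lists four properties of an almost simple group: there is a unique minimal cover by maximal nilpotent subgroups; all such covers are normal; some such cover is normal; and $\sigma_N=\Sigma_N$. The groups in Corollary~\ref{c: simple} have all four. So do the almost simple groups in Table~\ref{table1}, except for $\mathrm P\Omega_6^-(3).2$, which has only the last.

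Among reflection groups, the dihedral groups $G(m,m,2)$ were treated by Ngwava and Gill \cite{NG}, and the central quotients of the form $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ fall under \cite{ABG}. The analogue of a solitary element for a single prime, namely a $p$-element lying in a unique Sylow $p$-subgroup, is studied by Mar\'oti, Mart\'inez and Moret\'o \cite{MMM}.

For groups of Lie type of arbitrary rank, Azad, Britnell and Gill \cite{ABG} determined $\sigma_N$ up to a factor depending on the rank. Their paper already uses regular unipotent and regular semisimple elements to construct non-nilpotent sets. It also announces a result of Britnell and Gill that $\sigma_N=\Sigma_N$ for $\mathrm{GL}_n(q)$ when $q>n$. The corresponding equality for abelian covers of $\mathrm{GL}_n(q)$ was proved, using cyclic matrices, by Azad, Iranmanesh, Praeger and Spiga \cite{AIPS}.

Theorem~\ref{t: lie} does not cover small characteristics, nor those $q$ for which $q-1$ or $q+1$ has only small prime divisors, and we have not made the constant $c$ explicit. The description of the cover does need some arithmetic hypothesis: if $q$ is a Mersenne prime, then a nonsplit torus of $\SL_2(q)$ is properly contained in a Sylow $2$-subgroup. We do not know whether the numerical equality needs one.

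\begin{question}
Is $\sigma_N(L)=\Sigma_N(L)$ for all but finitely many simple groups $L$ of Lie type of each rank?
\end{question}

\end{document}
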